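\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\VV}{\mathbb V}
\newcommand{\LL}{\mathbb L}\newcommand{\Ss}{\mathbb S}
\newcommand{\Ac}{\mathcal A}\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}\newcommand{\Mc}{\mathcal M}
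\newcommand{\Nc}{\mathcal N}\newcommand{\Oc}{\mathcal O}
\newcommand{\Tc}{\mathcal T}\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}\newcommand{\Zc}{\mathcal Z}
\newcommand{\g}{\mathfrak g}\newcommand{\Af}{\mathfrak A}
\newcommand{\ee}{\mathbf e}\newcommand{\ww}{\mathsf w}
\newcommand{\Xo}{\mathring X}\newcommand{\vL}{\vec\Lambda}
\newcommand{\hv}{\check h}\newcommand{\Ho}{\mathrm H}
\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}\DeclareMathOperator{\pr}{pr}

\title[Parahoric bundles for arbitrary reductive groups]{Sections of line bundles on moduli of parahoric bundles for arbitrary reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

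\begin{document}

\begin{abstract}
Damiolini and Hong identified the sections of line bundles on the moduli stack of parahoric bundles with twisted conformal blocks, when the generic fibre of the group scheme is simple and simply connected. We extend their theorem to the case where the generic fibre is any reductive group, connected or not, and we compute the dimension of the space of sections. The main step is a closed formula for the trace on twisted conformal blocks of an automorphism of the group scheme. The automorphism may be outer, and it may move the curve. We end with explicit examples.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex curve of genus $g$, and let $\Gc$ be a parahoric Bruhat--Tits group scheme over $X$. Pappas and Rapoport \cite{PR} asked for a description of the sections of line bundles on the moduli stack $\Bun_\Gc$. When the generic fibre of $\Gc$ is simple and simply connected, Damiolini and Hong \cite[Theorems A and B]{DH} showed that the sections of a dominant line bundle $\Lc_{\vL}$ form the space $\VV^\dagger(\vL)$ of twisted conformal blocks; see also Balaji and Pandey \cite{BP}. Their hypothesis leaves out Prym varieties and unitary, projective unitary and orthogonal bundles. It also leaves out equivariant bundles for groups that are not simply connected, whose group schemes can have disconnected fibres. In this paper we remove it.

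\begin{introthm}[Theorem \ref{thm:sections}]\label{thm:A}
Let $\Hc$ be a smooth affine group scheme over $X$ whose fibrewise identity component is parahoric. Its generic fibre may be any reductive group, connected or not. Let $\Lc$ be a line bundle on a connected component $\Mc$ of $\Bun_\Hc$. Then
\[
\Ho^0(\Mc,\Lc)\cong\big(\VV^\dagger(\vL)\otimes\Theta\big)^A,
\]
where $\VV^\dagger(\vL)$ is a space of twisted conformal blocks, $\Theta$ is a space of classical theta functions and $A$ is a finite group. The character of $A$ on this tensor product, and hence $\dim\Ho^0(\Mc,\Lc)$, is given by Theorem \ref{thm:B} and the Lefschetz formula for abelian varieties.
\end{introthm}

The isomorphism comes from descent along the simply connected cover, as in \cite{BLS,BH}. The difficulty is to determine the action of $A$. An element of $A$ can twist a bundle by a torsor under the centre, apply an outer automorphism, and permute simple factors, all at once. Permuting the factors of a Weil restriction amounts to an automorphism of a covering curve. We therefore need the traces of all such automorphisms.

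Let $\Gc$ be generically semisimple and simply connected, and reductive over $\Xo=X\setminus S$. Let $\gamma$ be an automorphism of $\Gc|_{\Xo}$ covering an automorphism of $X$ of finite order. By Weil restriction and multiplicativity we may assume that $\gamma$ is trivial on $X$ and permutes the simple factors of the generic fibre transitively. The outer class of $\gamma$ determines a twisted affine Lie algebra. Let $\Af$ be its alcove, and let $\Af_\ell\subset\Af$ be the finite set given by its dominant weights of level $\ell$, so that $\Af_0=\{\xi_0\}$ is a point. The group $\Pi=\pi_1(\Xo)$ acts on $\Af$.

\begin{introthm}[Theorem \ref{thm:trace}]\label{thm:B}
Let $\Lc=\Lc_{\vL}$ be a dominant line bundle on $\Bun_\Gc$ of central charge $\ell$, with a lift of $\gamma$. Then the trace of $\gamma$ on $\Ho^0(\Bun_\Gc,\Lc)=\VV^\dagger(\vL)$ equals
\[
\phi|_{\Lc}\,\Big(\frac{\ell+\hv}{\hv}\Big)^{d}\sum_{\xi\in\Af_\ell^\Pi}e^{2\pi i\,\ww(\xi-\xi_0)}\Big(\frac{\Delta(\xi)}{\Delta(\xi_0)}\Big)^{1-g-|S|/2}\prod_{x\in S}\frac{J_x(\Lambda_x,\xi)}{J_x(0,\xi_0)}.
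\]
\end{introthm}

Here $\hv$ is the dual Coxeter number, $d$ is an explicit integer, and $\Delta$ is the twisted Weyl discriminant. The factor $J_x$ is one period of a twisted Weyl--Kac numerator, in general a Gauss sum. These factors, the linear form $\ww$, and the scalar $\phi|_\Lc$ that records the lift are read off from a single bundle fixed by $\gamma$. That bundle does not depend on $\Lc$.

For $\gamma=1$ the trace is the dimension of $\VV^\dagger(\vL)$, which is given by the twisted Verlinde formula of Deshpande and Mukhopadhyay \cite{DM}; see also \cite{HK}. The closest results for $\gamma\neq1$ concern generically split groups and one kind of automorphism at a time. Hong \cite{Hong} computed the traces of diagram automorphisms. Torsors under the centre were treated for special linear groups by Beauville \cite{Bea} and Oprea \cite{Opr}, and in a symplectic setting with at most one marked point in \cite{AMW,Mei}. Fuchs and Schweigert \cite{FS} conjectured a formula for them with any number of marked points. For automorphisms of the curve, Bantay \cite{Ban} proposed a trace formula in conformal field theory, and Andersen \cite{And} applied the Lefschetz formula to moduli spaces of bundles. Theorem \ref{thm:B} covers the three kinds and their composites, for split and non-split groups alike.

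Our proof follows the strategy of Teleman and Woodward for the index on $\Bun_G$ \cite{TW}. Hecke correspondences allow us to insert a large power of $\Delta$, and localization along the Harder--Narasimhan strata then leaves only abelian contributions. Three points need a different treatment. First, an outer automorphism need not preserve any polarization with Deligne--Mumford semistable locus. We prove a Lefschetz formula for Artin stacks that applies nonetheless (Lemma \ref{lem:lefschetz}). Second, the fixed loci are Prym varieties of non-split tori, which we enumerate with Bruhat--Tits buildings. As in \cite{Mei}, a principal conjugacy class serves as the base point. Third, we never compute the volumes of these Prym varieties or the attached phases. They do not depend on $\Lc$, so the case $\Lc=\Oc$ determines them.

As in \cite{DH}, the characteristic is zero throughout. We take the line bundle on $\Mc$ as given and do not compute the Picard group of $\Mc$. Section \ref{sec:examples} works out the formula for automorphisms of the curve, for a disconnected non-split group, and for projective unitary groups.

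\section{Background and reduction to the simply connected case}

We work over $\CC$. The function field of $X$ is $K$, and $\Oc_x\subset K_x$ are the completions at $x$. A \emph{parahoric group scheme} is a smooth affine group scheme over $X$ with connected fibres and reductive generic fibre, whose group of $\Oc_x$-points is parahoric for every $x$. The letter $\Gc$ always denotes one whose generic fibre is semisimple and simply connected.

\subsection{The stack of \texorpdfstring{$\Gc$}{G}-bundles}\label{ss:stack}

Let $S\subset X$ be a finite non-empty set such that $\Gc$ is reductive over $\Xo=X\setminus S$. Let $\Gr_x$ be the partial affine flag variety of $\Gc$ at $x$, and put $\Gr_S=\prod_{x\in S}\Gr_x$. The group scheme $\Gc$ is a product of Weil restrictions of generically absolutely simple ones, so the following known results apply to it.
\begin{enumerate}[label=(\alph*)]
\item The stack $\Bun_\Gc$ is the quotient of $\Gr_S$ by the ind-group $\Gc(\Xo)$ \cite[Theorem 4]{Hei}.
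\item The ind-group $\Gc(\Xo)$ is integral and has no non-trivial character \cite[\S2.2]{DH}. A line bundle on $\Bun_\Gc$ is thus determined by its pullback to $\Gr_S$, that is, by a collection $\vL=(\Lambda_x)_{x\in S}$ of affine weights. We denote it by $\Lc_{\vL}$.
\item A line bundle has one central charge for each simple factor of $\Gc_K$ \cite[Proposition 4.1]{Zhu}. If these vanish, it comes from characters of the fibres of $\Gc$ \cite[Theorem 3]{Hei}.
\item If $\vL$ is dominant, then $\Ho^0(\Bun_\Gc,\Lc_{\vL})$ is the space $\VV^\dagger(\vL)$ of $\Ho^0(\Xo,\Lie\Gc)$-invariant linear forms on the integrable module of highest weight $\vL$ \cite[Theorem A]{DH}.
\end{enumerate}
If $\vL$ is not dominant there are no sections, even on $\Gr_S$, and we put $\VV^\dagger(\vL)=0$.

\subsection{Automorphisms}\label{ss:aut}

Let $\gamma$ be an automorphism of $\Gc|_{\Xo}$ over $\Xo$. There are finitely many such automorphisms modulo $\Gc(\Xo)$, so some power $\gamma^m$ is conjugation by an element $h\in\Gc(\Xo)$. After increasing $m$ we have $\gamma(h)=h$. Imposing $\gamma^m=h$ in $\Gc|_{\Xo}\rtimes\gamma^\ZZ$ gives an extension of $\ZZ/m$ by $\Gc|_{\Xo}$. We write $\Gc\gamma$ for its component containing $\gamma$.

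At $x\in S$, the automorphism $\gamma$ induces an automorphism $z_x$ of the affine Dynkin diagram of $\Gc_{K_x}$. Suppose that $z_x$ preserves the type of $\Gc(\Oc_x)$. Then $\gamma$ acts on $\Gr_x$, the variety of parahoric subgroups of that type. If this holds for every $x$, then $\ZZ/m$ acts on $\Bun_\Gc$. If moreover $\vL$ is invariant, then $\gamma$ lifts to $\Lc_{\vL}$, uniquely up to a scalar, and so acts on $\VV^\dagger(\vL)$. Any lift is a scalar multiple of a $\ZZ/m$-linearization.

A \emph{fixed point} of $\gamma$ is a pair $(E,\phi)$, where $E$ is a point of the restricted product $\prod'_{y\in X}\Gr_y$ and $\phi\in\Gc(K)\gamma$ fixes $E$. Such pairs are taken up to the action of $\Gc(K)$. The element $\phi$ acts on the adjoint bundle $\g_E$. It acts on the fibre at $E$ of a line bundle $\Lc$ with a lift by a scalar, denoted $\phi|_\Lc$.

\begin{rmk}
Suppose that $\gamma$ covers an automorphism of $X$ of finite order, with quotient curve $X'$. The Weil restriction of $\Gc$ to $X'$ is parahoric and has the same stack of bundles, and $\gamma$ acts on it over $X'$. So this case is contained in the one above.
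\end{rmk}

\subsection{Arbitrary reductive groups}

Let $\Hc$ and $\Mc$ be as in Theorem \ref{thm:A}. After twisting $\Hc$ by a point of $\Mc$, we may assume that $\Mc$ contains the trivial bundle. Let $\Gc$ be the parahoric model of the simply connected cover of the derived group of $\Hc_K^\circ$ that has the same facets as $\Hc^\circ$. Let $\Zc$ be the connected N\'eron model of the connected centre of $\Hc_K^\circ$. Put
\[
\widetilde\Hc=\Gc\times\Zc,\qquad\widetilde\Mc=\Bun_\Gc\times\Bun^0_\Zc ,
\]
where $\Bun^0_\Zc$ is the neutral component, a gerbe over an abelian variety. Let $\Ac$ be the groupoid of $\widetilde\Hc$-bundles with a trivialization of the induced $\Hc$-bundle. Let $A$ be the set of isomorphism classes of those objects of $\Ac$ that lie in $\widetilde\Mc$.

\begin{theorem}\label{thm:sections}
The set $A$ is a finite group. Each $a\in A$ acts on $\widetilde\Mc$ by a product $\gamma_a\times\gamma_a'$, where $\gamma_a$ is as in \S\ref{ss:aut}. The pullback to $\widetilde\Mc$ of a line bundle $\Lc$ on $\Mc$ has the form $\Lc_{\vL}\boxtimes\Lc'$. With $\Theta=\Ho^0(\Bun^0_\Zc,\Lc')$, we have
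\[
\Ho^0(\Mc,\Lc)\cong\big(\VV^\dagger(\vL)\otimes\Theta\big)^A,\qquad
\dim\Ho^0(\Mc,\Lc)=\frac1{|A|}\sum_{a\in A}\tr\big(\gamma_a\mid\VV^\dagger(\vL)\big)\tr(\gamma'_a\mid\Theta),
\]
for any lifts of $\gamma_a$ and $\gamma_a'$ whose product is the descent datum of $\Lc$.
\end{theorem}

\begin{proof}
A morphism between the generic fibres of smooth affine $\Oc_x$-schemes extends as soon as it preserves $\Oc_x$-points. Hence the homomorphism $\widetilde\Hc\to\Hc$ and the conjugation action of $\Hc$ on $\widetilde\Hc$ extend over $X$, and they form a crossed module. It follows formally that the objects of $\Ac$ are bitorsors, that $\Ac$ is a group stack, and that it acts simply transitively on the non-empty fibres of $p\colon\Bun_{\widetilde\Hc}\to\Bun_\Hc$. (See \cite[\S5.1]{BH} for the case of a central isogeny.)

In characteristic zero $\widetilde\Hc\to\Hc$ is an isomorphism on Lie algebras, so $p$ is \'etale. The same holds after twisting by any $\Hc$-bundle. The images of all these maps are open and partition $\Bun_\Hc$. So the image of $p$ is open and closed, and it is the quotient of $\Bun_{\widetilde\Hc}$ by $\Ac$.

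To see that $\Ac$ is finite, take $S$ large. Over $\Xo$, an object is determined by a section of the finite group scheme $\Hc/\Hc^\circ$, up to a torsor under the finite kernel of $\widetilde\Hc\to\Hc$. Two extensions across $x\in S$ differ by an element of $\widetilde\Hc(K_x)/\widetilde\Hc(\Oc_x)$ with image in $\Hc(\Oc_x)$. There are finitely many such elements, because $\widetilde\Hc(\Oc_x)$ maps onto $\Hc^\circ(\Oc_x)$. Thus $\widetilde\Mc$ is a finite gerbe over an $A$-covering of $\Mc$, and $\Ho^0(\Mc,\Lc)=\Ho^0(\widetilde\Mc,p^*\Lc)^A$.

Each bitorsor in $\Ac$ is the product of a $\Gc$-bitorsor and a $\Zc$-bitorsor. The first is trivial as a torsor over $\Xo$, and so it is given by an automorphism $\gamma_a$ of $\Gc|_{\Xo}$. Finally, $\Gr_S$ is a union of connected projective varieties with $\Ho^1(\Oc)=0$. The pullback of $\Lc$ to $\Gr_S\times\Bun^0_\Zc$ is therefore an external product. By \S\ref{ss:stack}(b) so is $p^*\Lc$, and we conclude by \S\ref{ss:stack}(d).
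\end{proof}

If $\Theta\ne0$, it is the space of sections of an ample line bundle on a canonical quotient of the abelian variety. The holomorphic Lefschetz formula then gives $\tr(\gamma_a'\mid\Theta)$. The rest of the paper computes the other factor.

\section{Principal fixed points and the character formula}

Let $\gamma$ be as in \S\ref{ss:aut}, and let $\Lc=\Lc_{\vL}$ be a dominant line bundle on $\Bun_\Gc$ with a lift of $\gamma$. Traces multiply over the $\gamma$-orbits of simple factors of $\Gc_K$, so we assume that there is one orbit. All factors then have the same central charge $\ell$ and the same dual Coxeter number $\hv$. Put $\kappa=\ell+\hv$.

Fix $x_0\in\Xo$, and let $G$ be the fibre of $\Gc$ at $x_0$. Pulling back to a bundle of flag varieties does not change cohomology. We may therefore add $x_0$ to $S$, and replace $\Gc(\Oc_x)$ by an Iwahori subgroup for every $x\in S$. Let $\Bc$ be the resulting stack, let $\omega$ be its canonical bundle, and put $n=|S|$. The bundle $\omega^{-1}$ has weight $2\rho$ at every point of $S$, and central charge $2\hv$.

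\subsection{The twisted alcove}\label{ss:alcove}

Choose a pinning of $G$, with Borel subgroup $B$, torus $T$ and Weyl group $W$. Choose $\sigma\in G\gamma$ preserving the pinning. Put $Y=X_*(T)$ and $V=Y\otimes\RR$, with the invariant form for which short coroots have square length $2$. Let $\pr$ be the projection onto $V^\sigma$. For $\xi\in V^\sigma$ put
\[
\ee(\xi)=\exp(2\pi i\xi),\qquad\Delta(\xi)=\det\big(1-\ee(\xi)\sigma\mid\g/\mathfrak t\big)\ge0 .
\]
We recall some standard facts; see \cite{Ste} and \cite[Chapter 8]{Kac}. Every element of finite order of $G\sigma$ is conjugate to some $\ee(\xi)\sigma$, and $\xi$ is unique modulo $\pr(Y)\rtimes W^\sigma$. This is an affine reflection group, and its walls are the zeros of $\Delta$. Off the walls, the centralizer of $\ee(\xi)\sigma$ in $G$ is the torus $T^\sigma$. Let $\Af$ be the open fundamental alcove.

The lattice $Y^\sigma$ has a basis consisting of the sums of the simple coroots over the $\sigma$-orbits. Let $\varsigma\colon Y^\sigma\to\{\pm1\}$ be the character that is $-1$ on a basis vector exactly when the orbit contains two adjacent nodes. It is trivial outside type $A_{2r}$. Put
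\[
\LL_\kappa=\{\xi\in V^\sigma: e^{2\pi i\kappa(\nu,\xi)}=\varsigma(\nu)^\kappa\text{ for all }\nu\in Y^\sigma\},\qquad\Af_\ell=\Af\cap\LL_\kappa .
\]
The set $\kappa\LL_\kappa$ consists of the restrictions to $V^\sigma$ of the integral weights of level $\kappa$ of the affine Lie algebra of $(\g,\sigma)$. Hence $\Af_\ell$ consists of the points $(\mu+\rho)/\kappa$ with $\mu$ dominant of level $\ell$. In particular $\Af_0=\{\xi_0\}$, where $\xi_0=\rho/\hv$.

The pair $(\Gc,\Gc\gamma)$ is \'etale locally isomorphic to $(G,G\sigma)$ over $\Xo$. Up to conjugation, an automorphism of $(G,G\sigma)$ is a diagram automorphism followed by a central translation of $G\sigma$. It therefore acts on $\Af$ by an affine isometry that permutes the simple affine roots. We obtain an action of $\Pi=\pi_1(\Xo)$ on $\Af$, through a finite group, which fixes $\xi_0$. Let $\Pi_x$ be a local monodromy group at $x$, and put
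\begin{equation}\label{eq:d}
d=\frac12\Big((2g-2+n)\dim\Af-\sum_{x\in S}\dim\Af^{\Pi_x}\Big).
\end{equation}

\subsection{Regular fixed points}

An element $\phi\in\Gc(K)\gamma$ of finite order is \emph{regular} if it is geometrically conjugate to $\ee(\xi)\sigma$ with $\xi\in\Af$. Then $\xi$ lies in $\Af^\Pi$, and we call it the \emph{invariant} of $\phi$. The centralizer $T_\phi\subset\Gc_K$ is a torus with cocharacter lattice $Y^\sigma$. The group $\Pi$ acts on this lattice through the linear part of its action on $\Af$.

Let $\Tc$ be the smooth model of $T_\phi$ such that every $\Tc(\Oc_y)$ is the maximal bounded subgroup of $T_\phi(K_y)$. Put $\Ss=\Ho^0(X,\Tc)^\circ$. This is the subtorus of $T^\sigma$ whose real cocharacters are the vectors parallel to $\Af^\Pi$.

For $x\in S$, let $W_x$ be the group of $z_x$-invariant elements of the affine Weyl group of $\Gc_{K_x}$. It is generated by the longest elements $w_O$ attached to the $z_x$-orbits $O$ of nodes that are of finite type. These act as reflections on the fixed locus of $z_x$ in the apartment. Let $\epsilon$ be the character of $W_x$ with $\epsilon(w_O)=-1$.

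\begin{lemma}\label{lem:fixed}
Let $\xi\in\Af^\Pi$ be rational.
\begin{enumerate}
\item The elements with invariant $\xi$ form one non-empty $\Gc(K)$-conjugacy class. Let $\phi$ be one of them.
\item For $x\in S$, the element $\phi$ normalizes an Iwahori subgroup $I\subset\Gc(K_x)$. The Iwahori subgroups normalized by $\phi$ are the $wI$ with $w\in W_x$, in a single apartment. The group $T_\phi(K_x)$ acts on them with stabilizers $\Tc(\Oc_x)$, through a subgroup $M_x\subset W_x$ of finite index. This subgroup consists of the translations by the projection of $Y^\sigma$ to the $\Pi_x$-invariant vectors.
\item For $y\notin S$, the fixed points of $\phi$ in $\Gr_y$ form one $T_\phi(K_y)$-orbit, with stabilizer $\Tc(\Oc_y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements in question are the $K$-points of a homogeneous space under $\Gc_K$ whose stabilizers are tori. As $K$ has cohomological dimension one, this space has a $K$-point, and $\Ho^1(K,T_\phi)=1$ \cite[III.2.3--2.4]{Ser}. The same argument applies over each $K_y$.

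(2) By \cite{PY}, the fixed locus of $\phi$ in the building of $\Gc_{K_x}$ is the extended building of $T_\phi$. This is an affine space under the real cocharacters of the maximal split subtorus, and $T_\phi(K_x)$ acts on it by the stated translations, with kernel $\Tc(\Oc_x)$. In particular $\phi$ normalizes a parahoric subgroup. It preserves a Borel subgroup of the reductive quotient \cite[Theorem 7.2]{Ste}, and hence an Iwahori subgroup $I$.

As $\phi$ has finite order, it normalizes a maximal torus of the pro-solvable group $I$ that contains a maximal torus of $\Tc(\Oc_x)$. On the corresponding apartment $\phi$ acts through $z_x$. Its fixed locus there has the same dimension as the building of $T_\phi$, so the two coincide. An alcove is stable under $\phi$ exactly when its barycentre is fixed. The stable alcoves are therefore the $z_x$-stable alcoves of this apartment, and the remaining assertions follow.

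(3) Over $K_y$ we can conjugate $\phi$ to $\ee(\xi)\sigma$. Its fixed locus in the building is then $V^\sigma$, which meets the $G(K_y)$-orbit of the origin in $Y^\sigma$.
\end{proof}

We call a fixed point $(E,\phi)$ of $\Bc$ \emph{principal} if $\phi$ has invariant $\xi_0$. By the lemma, principal fixed points exist. If we fix one of them, then changing the Iwahori subgroups and twisting by $\Tc$-bundles gives an equivalence of groupoids
\begin{equation}\label{eq:principal}
\{\text{principal fixed points}\}\simeq\Bun_\Tc(\CC)\times\prod_{x\in S}M_x\backslash W_x .
\end{equation}
The torus $\Ss$ acts on $E$. For $\xi\in\Af^\Pi$ we thus have a further fixed point $(E,\phi_\xi)$, where $\phi_\xi=\phi\,\ee(\xi-\xi_0)$.

\subsection{The formula}

Suppose that $\psi\in\Gc(K_x)\gamma$ normalizes an Iwahori subgroup $I$. Choose generators $e_i$ of the simple root lines, that is, of the cotangent lines at $I$ to the projective lines through $I$ indexed by the nodes. Write $\psi(e_i)=c_ie_{z_x(i)}$. For a $z_x$-invariant element $\alpha=\sum n_i\alpha_i$ of the affine root lattice, put
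\[
\psi^\alpha=\prod_ic_i^{n_i}.
\]
This does not depend on the choice of the $e_i$. Its value on an imaginary root need not be $1$.

Now fix a principal fixed point $(E,\phi)$, and use its Iwahori subgroup at $x$. With the notation $w\cdot\Lambda=w(\Lambda+\rho)-\rho$, put
\[
J_x(\Lambda,\xi)=\sum_{w\in M_x\backslash W_x}\epsilon(w)\,\phi_\xi^{\,\Lambda-w\cdot\Lambda}
\]
for a $z_x$-invariant weight $\Lambda$. Let $\ww$ be half of the weight of $\Ss$ on the fibre of $\Lc^2\otimes\omega^{-1}$ at $E$.

\begin{theorem}\label{thm:trace}
For $\xi\in\Af_\ell^\Pi$, the sum $J_x(\Lambda_x,\xi)$ does not depend on the coset representatives. We have $J_x(0,\xi_0)\neq0$, and
\begin{equation}\label{eq:trace}
\tr\big(\gamma\mid\VV^\dagger(\vL)\big)=\phi|_\Lc\,\Big(\frac\kappa\hv\Big)^d\sum_{\xi\in\Af_\ell^\Pi}e^{2\pi i\,\ww(\xi-\xi_0)}\Big(\frac{\Delta(\xi)}{\Delta(\xi_0)}\Big)^{1-g-n/2}\prod_{x\in S}\frac{J_x(\Lambda_x,\xi)}{J_x(0,\xi_0)} .
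\end{equation}
\end{theorem}

\begin{rmk}\label{rmk:drop}
The auxiliary point $x_0$ may be omitted from \eqref{eq:trace}. Indeed, choose $E$ so that at $x_0$ we have $\phi=\ee(\xi_0)\sigma$ and the standard Iwahori subgroup. The twisted denominator formula \cite{Jan} gives $J_{x_0}=\det(1-\ee(\xi)\sigma\mid\mathfrak n)$, where $\mathfrak n$ is the nilradical of $\Lie B$. This is a constant multiple of $e^{2\pi i\rho(\xi)}\Delta(\xi)^{1/2}$. On the other hand, $x_0$ contributes $-\rho$ to $\ww$, one to $n$, and zero to $d$.
\end{rmk}

\section{Localization on the stack of Iwahori bundles}

\subsection{The Harder--Narasimhan stratification}\label{ss:HN}

Let a diagonalizable group act on $\g_E$ by Lie algebra automorphisms, with eigenbundles $\g_E^\zeta$. Let $\mathfrak t_x$ be the reductive quotient of the Iwahori Lie algebra at $x$. For the Killing form, the dual of an Iwahori Lie algebra is its pro-nilpotent radical divided by a uniformizer. Riemann--Roch therefore gives
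\begin{equation}\label{eq:duality}
\chi(\g_E^\zeta)+\chi(\g_E^{\zeta^{-1}})=(2-2g-n)\rk\g_E^\zeta+\sum_{x\in S}\dim\mathfrak t_x^\zeta .
\end{equation}

The fibre at $x_0$ is a $B$-bundle on $\Bc$. It defines line bundles $\Oc(\lambda)$ for $\lambda\in X^*(T)$, and it embeds every torus of $\Aut(E)$ in $T$. A \emph{graded point} is a pair $(E,\beta)$, where $\beta$ is a rational cocharacter of $\Aut(E)$. It gives a grading $\g_E=\bigoplus\g_E^i$, and we put $\Nc_+=R\Gamma(\g_E^{>0})[1]$ and $\Nc_-=R\Gamma(\g_E^{<0})[1]$. A \emph{filtration} of a bundle is a parabolic subgroup $P$ of its generic automorphism group, together with a $P$-conjugacy class of rational cocharacters defining $P$. It has an associated graded point.

Let $\theta$ be a strictly dominant rational line bundle with the same central charge on all factors. It determines a rational interior point of the alcove at each $x\in S$. These points identify $\Bc$ with a component of a stack of equivariant $G$-bundles on a Galois cover of $X$ \cite{BS,DH0}, in such a way that $\theta$ is proportional to the determinant bundle. The Harder--Narasimhan stratification on the cover induces one on $\Bc$, which depends only on $\theta$. We use the following standard properties; see \cite{BS}, \cite[\S8]{AHLH}, \cite[\S1]{TW} and \cite[\S5]{HL}.
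\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Every bundle has a unique Harder--Narasimhan filtration. The associated graded points form an open substack of the stack of graded points. Its connected components $\Yc$ are the \emph{centres} of the strata. Only finitely many of them have $|\beta|$ below a given bound.
\item\label{H2} Each centre is smooth and has a projective good moduli space. For $\beta=0$, a power of $\theta$ descends to an ample bundle on that space. If $(E,\beta)\in\Yc$, then $\wt_\eta\theta=-(\beta,\eta)$ for every cocharacter $\eta$ of $\Aut(E,\beta)$.
\item\label{H3} The cohomology of a line bundle $\Fc$ with supports in a stratum has a canonical filtration, with associated graded $R\Gamma(\Yc,\Fc\otimes\Ec_\Yc)$. Here
\[
\Ec_\Yc=\operatorname{Sym}\Nc_+^*\otimes\operatorname{Sym}\Nc_-\otimes\det\Nc_-[-\rk\Nc_-].
\]
\end{enumerate}
The complex in \ref{H3} vanishes if $\wt_\beta(\Fc\otimes\det\Nc_-)<0$. At any graded point, \eqref{eq:duality} gives
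\begin{equation}\label{eq:detN}
2\wt_\beta\det\Nc_-=\wt_\beta\omega^{-1}+(2-2g-n)\sum_{i>0}i\rk\g_E^i .
\end{equation}
Line bundles of central charge zero have weight $O(|\beta|)$, by \S\ref{ss:stack}(c). So if $\Fc$ has central charge $\ell\ge0$, then $\wt_\beta(\Fc\otimes\det\Nc_-)=-c|\beta|^2+O(|\beta|)$ with $c>0$. Hence only finitely many strata contribute to $R\Gamma(\Bc,\Fc)$, which is finite dimensional.

Any torus of $\Aut(E)$ has a Levi subgroup as its generic centralizer. The maximal split central torus of that Levi subgroup extends to a torus of $\Aut(E)$. Applied to the image of $\beta$, this gives a central torus in the automorphism groups of $\Yc$. Let $\Ss_\Yc$ be the identity component of its intersection with $T^\sigma$.

\begin{lemma}\label{lem:generic}
Let $\theta_0$ be a line bundle as above, with integral weights. There are arbitrarily small $\lambda_0\in X^*(T)^\sigma\otimes\QQ$ such that $\theta=\theta_0\otimes\Oc(\lambda_0)$ has the following property. If $(E,\beta)\in\Yc$ and $\beta\in V^\sigma$, then no torus of $\Aut(E,\beta)$ with image in $T^\sigma$ strictly contains $\Ss_\Yc$.
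\end{lemma}

\begin{proof}
Consider the tori $(Z\cap T^\sigma)^\circ$, where $Z\subset T$ is geometrically conjugate to the maximal split central torus of a Levi subgroup of $\Gc_K$. There are finitely many of them. For each strict inclusion between two of them, choose a non-zero cocharacter $\eta$ of the larger one that is orthogonal to the smaller one. Take $\lambda_0$ with $0<|\lambda_0(\eta)|<1$ for all these $\eta$.

A torus violating the conclusion can be enlarged, inside $\Aut(E,\beta)$, to one from our list. One of the chosen $\eta$ is then a cocharacter of $\Aut(E,\beta)$ orthogonal to $\Ss_\Yc$, and hence to $\beta$. By \ref{H2} we have $\wt_\eta\theta=0$. This is impossible, because $\wt_\eta\theta_0$ is an integer.
\end{proof}

\subsection{Vanishing}

For split groups the next statement is due to Teleman \cite{Tel}; see \cite{BP} for parahoric versions. We include a proof, along Teleman's lines, in the generality that we need.

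\begin{prop}\label{prop:vanishing}
If $\Lc$ is dominant, then $\Ho^i(\Bc,\Lc)=0$ for $i>0$.
\end{prop}

\begin{proof}
We may replace $\Bc$ by the stack $\Bc'$ obtained by adding $j$ further points to $S$. Consider a graded point of $\Bc'$ with $\beta\ne0$, scaled so that $\sum_{i>0}i\rk\g_E^i=1$. Let $l$, $t$, $t_0$ and $b$ be the weights of $\Lc$, $\omega_{\Bc'}^{-1}$, $\omega_\Bc^{-1}$ and $\det\Nc_-$. By \eqref{eq:detN} and \S\ref{ss:stack}(c),
\[
2b=t-j+O(1),\qquad|t-t_0|\le j,\qquad l=\frac{\ell}{2\hv}\,t_0+O(1),
\]
with constants independent of $j$. We claim that for large $j$
\begin{equation}\label{eq:ineq}
l+t\le1\quad\Longrightarrow\quad b<0\ \text{ and }\ l+b<0 .
\end{equation}
If $b\ge0$, then $t\ge j-O(1)$. So $t_0$ and $l$ are bounded below, and $l+t>1$. If $l+b\ge0$ and $l+t\le1$, then $l\ge j-O(1)$. This forces $\ell>0$ and $t_0\to\infty$ with $j$, and then $l+t\ge t_0-O(1)>1$. This proves \eqref{eq:ineq}.

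Put $\theta_0=\Lc\otimes\omega_{\Bc'}^{-1}$. Let $\theta$ be a small perturbation given by Lemma \ref{lem:generic} for $\sigma=1$. Its semistable locus $\Xc$ is a smooth proper Deligne--Mumford stack. On an unstable centre $\theta$ has negative weight, so $l+t\le1$. By \eqref{eq:ineq} and \ref{H3}, we get $R\Gamma(\Bc',\Lc)=R\Gamma(\Xc,\Lc)$.

There exist $\theta_0$-stable bundles. Otherwise some component of the stack of filtered bundles with $l+t\le0$ would dominate $\Bc'$. By generic smoothness, $\Ho^1(\g_E/\g_E^{\ge0})$ would vanish at some point of it. All the quotients $\g_E/\g_E^{>i}$ with $i<0$ would then have $\chi\ge0$. Since $b$ is a positive combination of these Euler characteristics, this contradicts \eqref{eq:ineq}.

So the coarse space of $\Xc$ maps birationally onto the moduli space for $\theta_0$, and $\theta_0$ is nef and big on $\Xc$. The Kawamata--Viehweg theorem for orbifolds now applies to $\Lc=\omega_{\Bc'}\otimes\theta_0$.
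\end{proof}

\subsection{A Lefschetz formula}

We write $\ch_\phi$ for the Chern character weighted by the eigenvalues of $\phi$.

\begin{lemma}\label{lem:lefschetz}
Let $\Xc$ be a smooth stack of finite type, with affine diagonal and a projective good moduli space. Let a finite cyclic group with generator $\gamma$ act on $\Xc$. Assume that
\begin{enumerate}[label=(\roman*)]
\item there is a vector bundle on which no non-trivial torus of any $\Aut(y)$ acts trivially;
\item for no fixed point $(y,\phi)$ does $\phi$ centralize a non-trivial torus of $\Aut(y)$.
\end{enumerate}
Then every such $\phi$ has finite order, and the reduced stack of fixed points $\Xc^\gamma$ is smooth, proper and Deligne--Mumford. Let $\Nc$ be the part of the tangent complex of $\Xc$ on which $\phi$ has eigenvalues different from $1$. For every equivariant perfect complex $\Fc$,
\[
\tr\big(\gamma\mid R\Gamma(\Xc,\Fc)\big)=\int_{\Xc^\gamma}\frac{\ch_\phi(\Fc)\,\Td(\Xc^\gamma)}{\ch_\phi(\lambda_{-1}\Nc^*)} .
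\]
\end{lemma}

\begin{proof}
Suppose first that $\Xc$ is Deligne--Mumford. The formula is then the Riemann--Roch theorem \cite{Toe} for the quotient of $\Xc$ by the cyclic group, applied to the twists of $\Fc$ by characters.

In general, make the bundle in (i) equivariant by summing its translates, and let $p\colon\Xc'\to\Xc$ be its bundle of complete flags. The maximal tori of the automorphism groups of $\Xc'$ have finitely many possible images in the diagonal torus. Choose a relatively ample combination of the tautological line bundles whose character is non-trivial on every non-trivial image. Geometric invariant theory over the moduli space of $\Xc$ gives a $\gamma$-invariant stratification of $\Xc'$. Its centres have projective good moduli spaces, and the analogue of \ref{H3} holds \cite{Tel,HL}. The automorphism group of a semistable point contains no non-trivial torus. Hence the semistable locus $\Xc'^{ss}$ is proper and Deligne--Mumford.

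An unstable centre has no fixed point, since $\phi$ would centralize its non-zero cocharacter, against (ii). So $\gamma$ has no fixed point on its moduli space, and the corresponding trace vanishes \cite{BFQ}. Passing to the associated graded point, we also see that all fixed points of $\Xc'$ are semistable. Since $Rp_*\Oc=\Oc$, the trace on $R\Gamma(\Xc,\Fc)$ is the Lefschetz integral of $p^*\Fc$ over $\Xc'^\gamma=(\Xc'^{ss})^\gamma$.

Let $(y,\phi)$ be a fixed point of $\Xc$. By Borel's fixed point theorem, $\phi$ and a Borel subgroup of its centralizer fix a common flag. Hence $\phi$ has bounded finite order and finite centralizer, and $\Xc^\gamma$ is smooth and Deligne--Mumford. Over each of its components, $\Xc'^\gamma$ is a disjoint union of products of flag bundles of the eigenbundles of $\phi$. In particular $\Xc^\gamma$ is proper. Integration along the fibres gives the asserted formula, by the equivariant Atiyah--Bott formula for the structure sheaf of a flag variety.
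\end{proof}

\section{Establishing the character formula}

\subsection{The local terms}

Let $(E,\phi)$ be a principal fixed point. For $\psi\in\phi\,\Ss$ with $\Delta(\psi)\ne0$, put
\[
u(E,\psi)=\psi|_\Lc\prod_{\zeta\ne1}(1-\zeta^{-1})^{\chi(\g_E^\zeta)},
\]
where $\zeta$ runs over the eigenvalues of $\psi$ on $\g_E$. This is a rational function of $\psi$, and it is constant in connected families of principal fixed points.

We need one computation at $x_0$, where $W_{x_0}=Y^\sigma\rtimes W^\sigma$. We have $\sigma^\alpha=1$ for $\alpha$ in the finite root lattice. Let $\delta$ be the sum of the basic imaginary roots over an orbit of $k$ simple factors of $G$. Then $\sigma^\delta$ is the eigenvalue of $\sigma^k$ on a lowest root vector. It is $-1$ if $\sigma^k$ is outer on a factor of type $A_{2r}$, and $1$ otherwise.

Let $\Lambda$ be an invariant weight of level $\kappa$, and let $\nu\in Y^\sigma$. On each simple factor
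\[
\Lambda-t_\nu\Lambda=-\kappa\nu+\big((\Lambda,\nu)+\tfrac\kappa2(\nu,\nu)\big)\delta .
\]
In the exceptional case $(\Lambda,\nu)$ is even, and $(\nu,\nu)/2$ modulo $2$ is additive and defines $\varsigma$. Therefore
\begin{equation}\label{eq:sigma}
\sigma^{\Lambda-t_\nu\Lambda}=\varsigma(\nu)^\kappa .
\end{equation}

\begin{lemma}\label{lem:u}
Let $\xi\in\Af^\Pi$.
\begin{enumerate}
\item Replacing the Iwahori subgroup $I$ of $E$ at $x$ by $wI$, with $w\in W_x$, multiplies $u(E,\phi_\xi)$ by $\epsilon(w)\,\phi_\xi^{\,\Lambda_x-w\cdot\Lambda_x}$.
\item Translating $E$ at $x_0$ by $\nu\in Y^\sigma$ multiplies $u(E,\phi_\xi)$ by $e_\xi(\nu)=\varsigma(\nu)^\kappa e^{-2\pi i\kappa(\nu,\xi)}$.
\item The function $u^2\Delta^{2g-2+n}$ on $\phi\,\Ss$ is a constant times a character of $\Ss$, and
\[
u(E,\phi_\xi)=u(E,\phi)\,e^{2\pi i\,\ww(\xi-\xi_0)}\big(\Delta(\xi)/\Delta(\xi_0)\big)^{1-g-n/2}.
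\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\psi=\phi_\xi$ and $\Lambda=\Lambda_x$, and suppose first that $w=w_O$. The two bundles are opposite points of the flag variety of the parahoric subgroup attached to $O$. The diagram of $O$ is a union of copies of $A_1$ or of $A_2$. On this flag variety $\psi$ is a pinned automorphism times an element of the torus. The fixed locus of the pinned automorphism is connected and contains both points. So only the torus element changes $\psi|_\Lc$, and it multiplies it by $\psi^{\Lambda-w\Lambda}$.

Let $\mathfrak n$ be the nilradical attached to $O$, and put $c=\psi^{\sum_{i\in O}\alpha_i}$. In the two cases, $\det(1-\psi\mid\mathfrak n)$ equals $1-c$ and $(1-c)(1+c)$ respectively. In both it equals $1-\psi^{\rho-w\rho}$. It is non-zero, because $\psi$ and $\phi$ have the same centralizer and the fixed Iwahori subgroups are isolated. The tangent spaces at the two points are $\mathfrak n^*$ and $\mathfrak n$. So the product over $\zeta$ is multiplied by
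\[
\det(1-\psi\mid\mathfrak n)/\det(1-\psi^{-1}\mid\mathfrak n)=-\psi^{\rho-w\rho}.
\]
This proves (1) for $w_O$.

By definition, $\psi^\alpha$ is the eigenvalue of $\psi$ on the line bundle of weight $-\alpha$. The first computation thus shows that $\psi^\alpha$ at $w_OI$ equals $\psi^{w_O\alpha}$ at $I$. The general case follows by induction.

(2) Over $K_{x_0}$ we may take $\phi_\xi=\ee(\xi)\sigma$. Now apply (1) and \eqref{eq:sigma}, noting that $\epsilon(t_\nu)=1$.

(3) We have $(1-\zeta^{-1})^2=-\zeta^{-1}(1-\zeta)(1-\zeta^{-1})$. Hence
\[
u(E,\psi)^2=\pm\,\psi|_{\Lc^2\otimes\omega^{-1}}\prod_{\zeta\ne1}(1-\zeta)^{\chi(\g_E^\zeta)+\chi(\g_E^{\zeta^{-1}})} .
\]
The torus $\Ss$ acts trivially on $\mathfrak t$ and on each $\mathfrak t_x$. By \eqref{eq:duality}, the product is therefore a constant multiple of $\Delta^{2-2g-n}$. Taking square roots on the connected set $\Af^\Pi$ gives the formula.
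\end{proof}

\subsection{Inserting the discriminant}

For $\lambda\in X^*(T)^\sigma$, lift $\gamma$ to $\Oc(\lambda)$ by letting $b\sigma\in B\sigma$ act by $\lambda(b)$. Define a linear form $\mathcal I$ on the group algebra of $X^*(T)^\sigma$ by
\[
\mathcal I(e^\lambda)=\tr\big(\gamma\mid R\Gamma(\Bc,\Lc\otimes\Oc(\lambda))\big).
\]
We regard $e^\lambda$ as the function $e^{2\pi i\lambda(\xi)}$ on $V^\sigma/\pr(Y)$. The function $\Delta$ belongs to this algebra: it is a product of factors $1-ce^\lambda$, one for each $\sigma$-orbit of roots. By Proposition \ref{prop:vanishing}, the trace that we want is $\mathcal I(1)$.

\begin{lemma}\label{lem:hecke}
The form $\mathcal I$ is a linear combination of evaluations at points of $\LL_\kappa$ where $\Delta\neq0$.
\end{lemma}

\begin{proof}
Regard $\mathcal I(e^\lambda)$ as a function $\mathcal I[\Lambda]$ of the weight $\Lambda$ of $\Lc\otimes\Oc(\lambda)$ at $x_0$. Let $O$ be a $\sigma$-orbit of affine nodes at $x_0$. Enlarging the Iwahori subgroup to the parahoric subgroup attached to $O$ makes $\Bc$ an equivariant bundle of flag varieties.

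By the Borel--Weil--Bott theorem, the line bundles of weights $\Lambda$ and $w_O\cdot\Lambda$ have the same direct image, up to a shift. By Schur's lemma the two actions of $\gamma$ on it differ by a constant. This constant can be read off from the twisted characters of a fibre. By the Atiyah--Bott formula, these are sums of the two terms compared in the proof of Lemma \ref{lem:u}(1). We find $\mathcal I[w_O\cdot\Lambda]=-\sigma^{\Lambda-w_O\cdot\Lambda}\,\mathcal I[\Lambda]$, and therefore
\[
\mathcal I[w\cdot\Lambda]=\epsilon(w)\,\sigma^{\Lambda-w\cdot\Lambda}\,\mathcal I[\Lambda]\qquad\text{for all }w\in Y^\sigma\rtimes W^\sigma .
\]
By \eqref{eq:sigma}, translating $\lambda$ by $\kappa\nu$ multiplies $\mathcal I(e^\lambda)$ by $\varsigma(\nu)^\kappa$. So $\mathcal I$ is a combination of evaluations at the points of the finite set $\LL_\kappa/\pr(Y)$. After the shift by $\rho$, the coefficients are anti-invariant under $W^\sigma$. They thus vanish at the points fixed by a reflection, in particular on the walls.
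\end{proof}

Fix a large integer $N$. Choose a polynomial $f$ in $\Delta$ that is divisible by $\Delta^N$ and equals $1$ at every point of $\LL_\kappa$ where $\Delta\ne0$. Then $\mathcal I(1)=\mathcal I(f)$.

\subsection{Reduction to Prym varieties}

\begin{prop}\label{prop:abelian}
There is a constant $c$, independent of $\Lc$ and $f$, such that for $N$ large
\[
\mathcal I(f)=c\,\kappa^{d+\dim\Ss}\sum_Q\int_{\Af^\Pi}f(\xi)\,u(E_Q,\phi_\xi)\,d\xi .
\]
Here $Q$ runs over the connected components of the stack \eqref{eq:principal} of principal fixed points, and $(E_Q,\phi)$ is a point of $Q$. The sum converges absolutely.
\end{prop}

\begin{proof}
Take $\theta$ as in Lemma \ref{lem:generic}, with $\theta_0=\omega^{-1}$. It is $\gamma$-invariant, so $\gamma$ permutes the strata. By \ref{H3}, $\mathcal I(f)$ is the finite sum of the traces on $R\Gamma(\Yc,\Lc\otimes f\otimes\Ec_\Yc)$ over the $\gamma$-stable centres $\Yc$. For these centres $\beta\in V^\sigma$.

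Let $\overline\Yc$ be the rigidification of $\Yc$ along $\Ss_\Yc$. It satisfies hypothesis (i) of Lemma \ref{lem:lefschetz}, for a sum of bundles $\Oc(\lambda)$ with $\lambda$ trivial on $\Ss_\Yc$. It satisfies (ii) by Lemma \ref{lem:generic}, because $\phi$ acts through $\sigma$ on any torus that it normalizes. We apply Lemma \ref{lem:lefschetz} to the part of $\Lc\otimes f\otimes\Ec_\Yc$ of weight zero for $\Ss_\Yc$.

A point of $\overline\Yc^\gamma$ is a triple $(E,\beta,\phi\,\Ss_\Yc)$, where $\phi$ can be taken of finite order. The image of $\phi\,\Ss_\Yc$ in $T\sigma/(1-\sigma)T$ is constant on each component $F$. Call $F$ \emph{singular} if $\Delta$ vanishes identically on this image, and \emph{regular} otherwise.

\smallskip
\emph{Step 1: singular components do not contribute.} Some factor $1-ce^\lambda$ of $\Delta$ vanishes on $\phi\,\Ss_\Yc$. Then $\Oc(\lambda)$ descends to $\overline\Yc$, and $\ch_\phi(1-ce^\lambda)$ has no term of degree zero. The integrand is divisible by the $N$-th power of this class. On the other hand $\dim F=\dim\Ss_\Yc-\chi((\g_E^0)^\phi)$. By \eqref{eq:duality} this is bounded independently of $\Yc$ and $F$, and we take $N$ above the bound.

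\smallskip
\emph{Step 2: the regular components.} On such a component we can choose $\phi$ regular. By Lemma \ref{lem:fixed} its torus $\Ss$ acts on $E$, and it contains $\Ss_\Yc$. So $\Ss=\Ss_\Yc$, by Lemma \ref{lem:generic}. Let $\Ss_c$ be the compact form of $\Ss$. The part of $\phi\,\Ss_c$ where $\Delta\ne0$ is then the disjoint union of the sets $\{\phi'_\xi:\xi\in\Af^\Pi\}$, where $\phi'$ runs over the principal elements of $\phi\,\Ss_c$.

Conversely, let $(E,\phi)$ be a principal fixed point of $\Bc$. The Harder--Narasimhan filtration of $E$ is stable under $\phi$. The cocharacters that define it form a torsor under a unipotent group, so one of them, $\beta$, commutes with $\phi$. It is unique, because $T_\phi$ is a torus. Being defined over $K$, it is a rational cocharacter of $\Ss$, so $(E,\beta)$ lies in a centre. Thus $(E,\phi)$ lifts uniquely to a fixed point of a centre. By the openness in \ref{H1}, this centre is constant on each $Q$.

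Let $\overline Q$ be the rigidification of $Q$ along $\Ss$. It follows that $\coprod\overline Q$ is a finite \'etale cover of the union of the regular components, and that its fibres are the sets of principal elements $\phi'$ above.

\smallskip
\emph{Step 3: the integrand.} Let $C\to X$ be a Galois cover of degree $k$ that splits $T_\phi$. The norm of a normalized Poincar\'e bundle is a family of $\Tc$-bundles over $\operatorname{Jac}(C)\otimes Y^\sigma$. Restrict it to an abelian subvariety $\mathsf P$ that is isogenous, by this map, to the coarse space of $\Bun^0_\Tc$. Twisting $E_Q$ gives a map $\mathsf P\to Q$, whose degree over $\overline Q$ does not depend on $Q$.

On $C\times\mathsf P$ the family induces a $T^\sigma$-bundle, with Chern class $\mathsf c\in\Ho^1(C)\otimes\Ho^1(\mathsf P)\otimes V^\sigma$. Characters of the fibres of $\Tc$ therefore give numerically trivial line bundles on $\mathsf P$. Hence so do all line bundles of central charge zero. Let $\mathcal V$ be a vector bundle on $X$ on which $\Tc$ acts with generic weights $\mu_i$. By Grothendieck--Riemann--Roch, the cohomology of its twist has Chern character
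\begin{equation}\label{eq:GRR}
\chi(\mathcal V)+\frac1{2k}\int_C\sum_i\mu_i(\mathsf c)^2 .
\end{equation}

Let $\psi\in\phi\,\Ss$ be general. By \eqref{eq:GRR}, $R\Gamma(\g_E^\zeta)[1]$ has Chern character $-\chi(\g_E^\zeta)+\vartheta_\zeta$, where $\vartheta_\zeta\in\Ho^2(\mathsf P)$ satisfies $\vartheta_\zeta=\vartheta_{\zeta^{-1}}$ and $\vartheta_1=0$. For $\zeta\ne1$, its factor in $1/\ch_\psi(\lambda_{-1}\Nc^*)$ is
\[
(1-\zeta^{-1})^{\chi(\g_E^\zeta)}\exp\big(\vartheta_\zeta/(1-\zeta)\big).
\]
Here $\Nc$ is the moving part of the tangent complex of $\Bc$. We have $(1-\zeta)^{-1}+(1-\zeta^{-1})^{-1}=1$ and $\sum\vartheta_\zeta=c_1(\omega^{-1})$. Also $c_1(\Lc)=\frac{\ell}{2\hv}c_1(\omega^{-1})$ on $\mathsf P$. Therefore
\begin{equation}\label{eq:integrand}
\frac{\ch_\psi(\Lc\otimes f)}{\ch_\psi(\lambda_{-1}\Nc^*)}=f(\psi)\,u(E_Q,\psi)\exp\Big(\frac{\kappa}{2\hv}\,c_1(\omega^{-1})\Big).
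\end{equation}
By \eqref{eq:GRR}, the class $c_1(\omega^{-1})$ on $\mathsf P$ does not depend on $Q$. The Todd class of $\mathsf P$ is $1$. By \eqref{eq:d} and \eqref{eq:duality}, $\dim\mathsf P=\dim\Ss-\chi(\Lie\Tc)=\dim\Ss+d$. So the exponential integrates to a fixed constant times $\kappa^{d+\dim\Ss}$.

\smallskip
\emph{Step 4: the constant term.} The series $\ch_\psi(\Ec_\Yc)$ is the expansion of $1/\ch_\psi\lambda_{-1}(\Nc_+\oplus\Nc_-)^*$ in characters of $\Ss$ that are negative on $\beta$. The Lefschetz integrand on $F$ is thus the constant term of the corresponding expansion of \eqref{eq:integrand}. By Lemma \ref{lem:u}(3), $fu$ is a Laurent polynomial once $N\ge2g-2+n$. So the constant term is the average over $\phi\,\Ss_c$. Decomposing this average as in Step 2 gives the asserted sum, grouped by strata.

Finally, $\pi_0(\Bun_\Tc)$ is generated by the translations at $x_0$; see \S\ref{ss:end}. By Lemma \ref{lem:u}(2), the integrals are Fourier coefficients of finitely many functions $fu$, extended by zero outside $\Af^\Pi$. For large $N$ these functions have as many continuous derivatives as we please. So the sum converges absolutely.
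\end{proof}

\subsection{Proof of Theorem \ref{thm:trace}}\label{ss:end}

Put $\Xi=\pi_0(\Bun_\Tc)$. The exponential sequence identifies $\pi_0(\Bun_{\Tc^\circ})$ with the coinvariants $(Y^\sigma)_\Pi$, and $\Xi$ is its quotient by a finite subgroup. So $\Xi$ has rank $\dim\Ss$, and translation at $x_0$ gives a surjection $Y^\sigma\to\Xi$.

As $u$ is locally constant, Lemma \ref{lem:u}(2) shows that $e_\xi$ is a character of $\Xi$ for every $\xi\in\Af^\Pi$. It is trivial exactly when $\xi\in\Af_\ell^\Pi$. For such $\xi$, the value $u(E,\phi_\xi)$ is unchanged by twisting with any $\Tc$-bundle, and in particular by $M_x$. By Lemma \ref{lem:u}(1), $J_x(\Lambda_x,\xi)$ is then independent of the coset representatives.

Fix representatives. By \eqref{eq:principal} and Lemma \ref{lem:u}, the sum in Proposition \ref{prop:abelian} equals
\[
\sum_{\nu\in\Xi}\int_{\Af^\Pi}e_\xi(\nu)\,f(\xi)\,u(E,\phi_\xi)\prod_{x\in S}J_x(\Lambda_x,\xi)\,d\xi .
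\]
The map $\xi\mapsto e_\xi$ from $\Af^\Pi$ to the Pontryagin dual of $\Xi$ is a local diffeomorphism. Its Jacobian is a fixed constant times $\kappa^{\dim\Ss}$. We apply Fourier inversion, and use Lemma \ref{lem:u}(3) and the fact that $f=1$ on $\Af_\ell$. Since $u(E,\phi)/\phi|_\Lc$ does not depend on $\Lc$, we obtain
\[
\tr\big(\gamma\mid\VV^\dagger(\vL)\big)=c'\,\phi|_\Lc\,\kappa^d\sum_{\xi\in\Af_\ell^\Pi}e^{2\pi i\,\ww(\xi-\xi_0)}\Big(\frac{\Delta(\xi)}{\Delta(\xi_0)}\Big)^{1-g-n/2}\prod_{x\in S}J_x(\Lambda_x,\xi),
\]
with $c'$ independent of $\Lc$. Now take $\Lc=\Oc$. The trace is $1$ and $\Af_0=\{\xi_0\}$, so
\[
1=c'\,\hv^{\,d}\prod_{x\in S}J_x(0,\xi_0).
\]
This shows that $J_x(0,\xi_0)\ne0$, and it determines $c'$. \qed

\section{Examples}\label{sec:examples}

We omit the point $x_0$ throughout, by Remark \ref{rmk:drop}.

\subsection{Automorphisms of the curve}

Let $G_0$ be simple and simply connected. Let $\gamma$ be an automorphism of order $r$ of a curve $C$, with quotient $X$, and let $\Gc$ be the Weil restriction of $G_0\times C$. In this example $W$, $Y$, $\rho$ and $\Delta$ refer to $G_0$. The map $\xi\mapsto(\xi/r,\dots,\xi/r)$ identifies the alcove of $G_0$ with $\Af$, and $\Pi$ acts trivially.

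Let $S$ contain the branch locus, and attach a weight $\lambda_x$ of level $\ell$ to all the points above $x\in S$. Let $m_x$ be their ramification index. Let $q_x$ be the root of unity by which $\gamma^{r/m_x}$ multiplies a local coordinate there. The trivial bundle gives a principal fixed point, with $W_x=Y\rtimes W$ and $M_x=m_xY$. Put
\[
\mathsf G_x(\lambda,\kappa,\xi)=\sum_{w\in W}\ \sum_{\nu\in Y/m_xY}\epsilon(w)\,q_x^{(w(\lambda+\rho),\nu)+\kappa(\nu,\nu)/2}\,e^{-2\pi i(w(\lambda+\rho)+\kappa\nu,\,\xi)/m_x}.
\]
For the lift of $\gamma$ that is trivial on the fibre at the trivial bundle, \eqref{eq:trace} reads
\[
\tr\gamma=\Big(\frac\kappa\hv\Big)^{(g-1)\rk G_0}\sum_{\xi\in\Af_\ell}\Big(\frac{\Delta(\xi)}{\Delta(\xi_0)}\Big)^{1-g-n/2}\prod_{x\in S}\frac{\mathsf G_x(\lambda_x,\kappa,\xi)}{\mathsf G_x(0,\hv,\xi_0)} .
\]
Gauss sums of this kind also appear in the quantum invariants of Seifert manifolds \cite{HT}. For $G_0=\mathrm{SL}_2$, zero weights and the involution of a hyperelliptic curve of genus $g_C$, we get
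\[
\tr\gamma=\frac2\kappa\sum_{\substack{0<j<\kappa\\ j+\kappa\text{ odd}}}\frac{\sin^2(\pi j/\kappa)}{(1+\cos(\pi j/\kappa))^{g_C+1}} .
\]
For $g_C=2$ and $\ell=1,2$ the values are $4$ and $10$. This agrees with the fact that the involution acts trivially on the moduli space $\PP^3$.

\subsection{A disconnected non-split group}

Let $\pi\colon C\to X$ be a double cover with $2b>0$ branch points. Let $\sigma$ be the pinned involution of $\mathrm{SL}_3$, and put $\Gc=\pi_*(\mathrm{SL}_3\times C)^{\ZZ/2}$. Take $\gamma=\sigma$, which dualizes bundles. Let $\Lc$ be a dominant line bundle on $\Bun_\Gc$. Its central charge $\ell$ is even, and $\kappa=\ell+3$.

The group $\Pi$ acts trivially on $\Af$. On $\Af_\ell$ the highest root takes the values $j/2\kappa$ with $j$ odd and $0<j<\kappa$, and $\Delta=4\sin^2(\pi j/\kappa)$. The trivial bundle gives a principal fixed point. At a branch point $M_x$ has index $4$, and $\phi_\xi$ takes the values $y=e^{\pi ij/2\kappa}$ and $-y^{-2}$ on the two simple roots. Hence
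\[
J_x=1-y-(-1)^{(\kappa-1)/2}\,(y^{1-\kappa}-y^\kappa).
\]
With the lift normalized as before, \eqref{eq:trace} becomes
\[
\tr\gamma=\sum_{\substack{0<j<\kappa\\ j\text{ odd}}}\Big(\frac{\kappa}{4\sin^2(\pi j/\kappa)}\Big)^{g-1}\Big(\frac{1+(-1)^{(\kappa+j)/2}\sin(\pi j/2\kappa)}{2\sin^2(\pi j/\kappa)}\Big)^{b}.
\]
For $\Hc=\Gc\rtimes\ZZ/2$, the bundle $\Lc$ descends in two ways to the neutral component of $\Bun_\Hc$. The two spaces of sections have dimensions $\frac12(\dim\VV^\dagger\pm\tr\gamma)$.

\subsection{Projective unitary bundles}

The formula is simplest when the monodromy is large.

\begin{cor}\label{cor:point}
Suppose that $\Af^\Pi=\{\xi_0\}$ and that $\phi|_\Lc$ is a root of unity. For every sufficiently divisible $j$, the trace of $\gamma$ on $\Ho^0(\Bun_\Gc,\Lc^j)$ is $(1+j\ell/\hv)^d$.
\end{cor}

\begin{proof}
The point $\xi_0$ lies in $\Af_{j\ell}$ when $\hv$ divides $j$. As $\phi$ has finite order, $J_x(j\Lambda_x,\xi_0)=J_x(0,\xi_0)$ for sufficiently divisible $j$. Now apply \eqref{eq:trace}.
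\end{proof}

Let $\pi$ be the double cover above, let $p$ be an odd prime, and let $\Hc=\pi_*(\mathrm{PGL}_p\times C)^{\ZZ/2}$ for the pinned involution. Then $A$ is the first cohomology group of $\Xo$ with coefficients in the centre of $\Gc$. It has order $p^e$, where $e=2g-2+2b$. For $a\ne1$, the monodromy of $\gamma_a$ is the full dihedral group of the alcove. So $\Af^\Pi$ is a point, and $d=(p-1)(g-1+b/2)$.

Let $\Lc$ be a sufficiently divisible power of a dominant line bundle on the neutral component $\Mc$, and let $\ell$ be its central charge. Theorem \ref{thm:sections} and Corollary \ref{cor:point} give
\[
\dim\Ho^0(\Mc,\Lc)=p^{-e}\dim\VV^\dagger+(1-p^{-e})\Big(1+\frac\ell p\Big)^{(p-1)(g-1+b/2)}.
\]
This is the unitary counterpart of Beauville's formula for $\mathrm{PGL}_p$ \cite{Bea}.

\end{document}
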